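# Definable normality and proper maps for arbitrary definable topologies in o-minimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edmundo, Mamino and Prelli proved that a Hausdorff definably compact space with finitely many Euclidean charts is definably normal, provided the o-minimal structure has definable Skolem functions. We remove the charts and replace Skolem functions by a necessary and sufficient condition on functions of one variable. With Skolem functions, we also prove that any definable topological space which is separated and proper over a definably normal charted space is definably normal. The main tool makes an arbitrary type definable by enlarging the base, while preserving all its relatively definable parts.

## 1. Introduction

Throughout, $M$ is an o-minimal expansion of a dense linear order without endpoints, and "definable" allows parameters.

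A *definable topological space* is a definable set with a topology that has a uniformly definable basis. We call it *charted* if it has a finite cover by definable open sets, each definably homeomorphic to a subset of some $M^n$ with the Euclidean topology. Charted spaces are the "definable spaces" of [D, EMP, EP]. The split interval, the Alexandrov double of an interval and the lexicographic square are not charted.

A space is *definably compact* if every definable directed family of nonempty closed sets has nonempty intersection. ("Directed" always means downward directed.) For Hausdorff spaces this agrees with the definition by curves used in [PS, EMP]; see Fact 2.1. A space is *definably normal* if disjoint closed definable sets have disjoint definable open neighbourhoods.

Let $f:X\to Y$ be continuous and definable. We call $f$:

- *separated* if distinct points of a fibre have disjoint neighbourhoods in $X$;
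- *definably closed* if it maps closed definable sets to closed sets;
- *definably perfect* if it is definably closed and has definably compact fibres.

### Previous results

The best normality theorems I know of assume both charts and definable Skolem functions.

- Edmundo, Mamino and Prelli [EMP, Theorem 2.11] proved that Hausdorff definably compact charted spaces are definably normal. They credit earlier results for manifolds over fields to Berarducci and Otero, and for definable groups to Edmundo and Terzo.
- Edmundo and Prelli [EP, Theorem 2.20] extended this to products $Y\times K$ of charted spaces, with $Y$ definably normal and $K$ Hausdorff and definably compact.

For general definable topologies, definable compactness was developed by Johnson [J], by Andújar Guerrero, Thomas and Walsberg [ATW], and by Andújar Guerrero [AG]. One-dimensional spaces are analysed in [AT]. In expansions of $(\mathbb R,<)$, definably compact spaces are compact [AG], so in the Hausdorff case definable normality follows by taking finite subcovers. That argument is unavailable in other models and gives no uniformity in families.

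### New results

Say that $M$ has *interpolation* if, for all $a<b$ in $M$ and all continuous definable $f,g:[a,b]\to M$ with $f<g$, there is a definable $h:[a,b]\to M$ with $f<h<g$. The function $h$ need not be continuous.

**Theorem A.** *For an arbitrary o-minimal structure $M$, the following are equivalent.*

1. *$M$ has interpolation.*
2. *(Wallace's theorem.) Let $A_i\subseteq X_i$, $i=1,2$, be definably compact definable subsets of definable topological spaces. Let $W\subseteq X_1\times X_2$ be a definable open set containing $A_1\times A_2$. Then there are definable open sets $V_i\supseteq A_i$ with $V_1\times V_2\subseteq W$.*
3. *Every Hausdorff definably compact definable topological space is definably normal.*
4. *Every Euclidean square $[a,b]^2\subseteq M^2$ is definably normal.*

Definable Skolem functions give interpolation. Pure dense orders also have interpolation, but some o-minimal structures do not (Section 8). To my knowledge, (3) is new even for real closed fields.

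**Theorem B.** *Suppose $M$ has definable Skolem functions. Let $f:X\to Y$ be a separated definably perfect map from an arbitrary definable topological space to a definably normal charted space. Then $X$ is definably normal.*

This contains both results of [EMP] and [EP] quoted above. Neither the Skolem functions nor the charts on $Y$ can be dropped (Section 8).

We also remove the charts and the Skolem functions from the characterizations of properness in [EMP, Theorems 3.15, 3.18 and 5.3]. Given [AG], this part follows the classical topological pattern. It is needed for Theorem B.

**Theorem C.** *Let $M$ be any o-minimal structure and $f:X\to Y$ a continuous definable map of definable topological spaces. The following are equivalent.*

- *(a) For every definable topological space $Z$ and continuous definable map $Z\to Y$, the projection $X\times_Y Z\to Z$ is definably closed.*
- *(b) $f$ is definably perfect.*
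- *(c) If $p$ is a definable type on $X$ and $y$ is a limit of $f_*p$, then $p$ has a limit in $f^{-1}(y)$.*

*These conditions imply*

- *(d) preimages of definably compact definable sets are definably compact.*

*The converse holds if $Y$ is Hausdorff and locally definably compact. If the fibres of $f$ are Hausdorff, it suffices in (a) to test $Z=Y$ and closed intervals $Z\subseteq M\cup\{\pm\infty\}$.*

The normality proof in [EMP] is an induction using $\dim(\overline D\setminus D)<\dim D$, which fails for general definable topologies. We instead witness a failure of separation by a type. We then make that type definable without destroying the witness (Theorem 4.2), and take its limit.

## 2. Preliminaries

Fix a monster model $\mathbb U\succ M$. A *model* is a small elementary substructure of $\mathbb U$ containing $M$. Write $\langle C\rangle=\operatorname{dcl}(C)$ and $N\langle a\rangle=\langle Na\rangle$. A *global type* is a complete type over $\mathbb U$. We use monotonicity, cell decomposition and exchange freely [D, PiS].

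A point $c$ is a *limit* of a type $p$ on $X$ if every definable open neighbourhood of $c$ belongs to $p$.

**Fact 2.1** ([AG, Theorem A and Proposition 4.1]).

1. *A definable topological space $X$ is definably compact if and only if every definable type on $X$ has a limit. If $X$ is Hausdorff, this holds if and only if every definable curve $(a,b)\to X$, with $-\infty\le a<b\le+\infty$, has limits at both ends.*
2. *If $p$ is a definable type and $\mathcal F\subseteq p$ is a definable family, there is a definable directed family $\mathcal G\subseteq p$ such that every member of $\mathcal F$ contains a member of $\mathcal G$.*

Being Hausdorff, definably compact, separated or definably perfect is expressed by a set of first-order sentences. These properties therefore pass to elementary extensions.

The next lemma is due to Hrushovski; see [HL, Lemma 4.2.18]. We give a proof because control of the parameters matters.

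**Lemma 2.2.** *Every $C$-definable directed family $(D_w)$ of nonempty subsets of $\mathbb U^n$ is contained in a $C$-definable global type.*

*Proof.* Induct on $n$, the case $n=0$ being trivial. Let $q$ be a $C$-definable global type containing the projections of the $D_w$ to $\mathbb U^{n-1}$.

For definable $D,E\subseteq\mathbb U$, say that $E$ *starts* $D$ if $D\cap(-\infty,z]\subseteq E$ for some $z\in D$. If $D\neq\emptyset$, the sets that start $D$ form a complete type containing $D$, by o-minimality. An upward closed set starts $D$ exactly when it contains $D$. Put
$$p_w=\{E\subseteq \mathbb U^n \text{ definable}:\ \{y: E_y\text{ starts }(D_w)_y\}\in q\}.$$
This is a complete type containing $D_w$, and it is definable over $C$ uniformly in $w$.

If all fibres of $E$ are upward closed, then $E\in p_w$ and $D_{w'}\subseteq D_w$ imply $E\in p_{w'}$. By cell decomposition, every definable $E$ is a Boolean combination of such sets. So the truth value of "$E\in p_w$" is eventually constant along the directed family. Hence
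$$p=\{E:\ \exists w\,\forall w'\,(D_{w'}\subseteq D_w\Rightarrow E\in p_{w'})\}$$
is a complete $C$-definable type containing every $D_w$. ∎

Call $s\in\mathbb U\setminus C$ *irrational over $C$* if $C_{<s}$ is nonempty with no maximum and $C_{>s}$ is nonempty with no minimum. The definition gives:

> $(*)$ If $y$ is irrational over $C$, $-\infty\le e<y$ and $(e,y)\cap C=\emptyset$, then $e\in\mathbb U$ and $e$ is irrational over $C$.

**Lemma 2.3.** *Let $C=\langle C\rangle\supseteq M$, let $r$ be a $C$-definable global type, and let $u\models r|C$.*

1. *No element of $\langle Cu\rangle$ is irrational over $C$.*
2. *If $\operatorname{tp}(t/Cu)$ is finitely satisfiable in $C$, then $u\models r|Ct$.*

*Proof.* (1) Suppose $e=h(u)$ is irrational over $C$, with $h$ definable over $C$. The set $\{y:(y<h(x))\in r(x)\}$ is a nonempty proper $C$-definable initial segment of $\mathbb U$ whose intersection with $C$ is $C_{<e}$. Its supremum lies in $C$, and is either a maximum of $C_{<e}$ or a minimum of $C_{>e}$. This is a contradiction.

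(2) Let $\varphi(x,y)$ be a formula over $C$ and $\theta(y)$ its $r$-definition. The equivalence $\varphi(u,y)\leftrightarrow\theta(y)$ holds for all $y$ from $C$, hence for $t$. ∎

The following is standard; compare [Ma].

**Lemma 2.4.** *Let $s$ be irrational over a model $N$, and let $P$ be the set of realizations of $\operatorname{tp}(s/N)$.*

1. *Every element of $N\langle s\rangle\setminus N$ is irrational over $N$.*
2. *Suppose $h$ is $N$-definable, $y,h(y)\in P$ and $y<h(y)$. Then $h$ restricts to an increasing bijection of $P$, with $N$-definable inverse, and $h(x)>x$ on $P$.*

*Proof.* Let $h$ be $N$-definable with $h(s)\notin N$. By monotonicity and irrationality, $h$ is continuous and strictly monotone on some $[a,b]\ni s$ with $a,b\in N$. It induces a monotone bijection between closed intervals of $N$, which proves (1).

In (2), $h(P)=P$ and $h(x)>x$ on $P$, because all elements of $P$ are conjugate over $N$. Since $y<h(y)<h(h(y))$, the monotone function $h$ is increasing. ∎

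**Fact 2.5** (Marker–Steinhorn [MS]). *Let $N$ be a model and $z$ a finite tuple. If no element of $N\langle z\rangle$ is irrational over $N$, then $\operatorname{tp}(z/N)$ is definable.*

This is usually stated with the prime model over $Nz$ in place of $N\langle z\rangle$. The two hypotheses agree. Indeed, an element of the prime model outside $N\langle z\rangle$ has isolated type over $Nz$. It therefore lies in an interval that misses $N$ and has endpoints in $N\langle z\rangle\cup\{\pm\infty\}$, and $(*)$ applies.

Finally, let $K=\langle K\rangle$ be small and let $L\subseteq K$ be nonempty with no maximum. Say that $t$ is *just above $L$ over $K$* if $t>L$ and $t<e$ for every $e\in K$ with $e>L$. Such a $t$ exists by saturation, and $t\notin K$. By o-minimality, every $K$-definable set containing $t$ contains a nonempty final segment of $L$.

## 3. Interpolation and irrational cuts

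**Lemma 3.1.** *For a model $N$, the following are equivalent.*

1. *$N$ has interpolation.*
2. *No $s$ irrational over $N$ has an immediate predecessor in $N\langle s\rangle$.*
3. *$N\langle s\rangle$ is a model for every $s$ irrational over $N$.*

*Proof.* (1)⇒(2). Suppose $f(s)<s$, with $f$ definable over $N$. On some $[a,b]\ni s$ with $a,b\in N$, the function $f$ is continuous and $f(x)<x$. Interpolation gives an $N$-definable $h$ with $f(s)<h(s)<s$.

(2)⇒(3). By Lemma 2.4(1), $N\langle s\rangle$ has no endpoints. Let $y<y'$ belong to it. If $y'\in N$, there is a point of $N$ between them, since $y$ is in $N$ or irrational over $N$. If $y'\notin N$, then $y'$ is irrational and $N\langle y'\rangle=N\langle s\rangle$, so (2) gives a point between them. Thus $N\langle s\rangle$ is definably closed and densely ordered without endpoints. It is a model by o-minimality and the Tarski–Vaught test.

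(3)⇒(1). Let $f<g$ be continuous and $N$-definable on $[a,b]$, and let $x\in[a,b](\mathbb U)$. We claim that $N\langle x\rangle$ meets $(f(x),g(x))$. If $x$ is irrational over $N$, this follows from (3). Otherwise $x$ is equal or infinitesimally close to some $c\in[a,b](N)$. By continuity, any point of $N$ in $(f(c),g(c))$ then works.

By compactness, finitely many $N$-definable functions suffice for all $x$. Patch them to obtain $h$. ∎

**Lemma 3.2.** *If $N$ has interpolation and $t$ is irrational over $N$, then $N'=N\langle t\rangle$ is a model with interpolation. Interpolation also passes to unions of elementary chains.*

*Proof.* The assertion about chains is immediate from the definition. By Lemma 3.1, $N'$ is a model. We verify condition (2) of that lemma for $N'$.

Let $s$ be irrational over $N'$. Then $s$ is also irrational over $N$. Indeed, if $N_{<s}$ were empty or had a maximum, there would be $n'\in N'$ with $N_{<s}<n'<s$. This $n'$ would be neither in $N$ nor irrational over $N$, contrary to Lemma 2.4(1). The other side is symmetric.

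Let $y<s$ with $y\in N'\langle s\rangle$. We need an element of $N'\langle s\rangle$ in $(y,s)$. If $y\in N\langle s\rangle$, apply Lemma 3.1 to $N$.

Otherwise write $y=g(t)$, with $g$ definable over $N\langle s\rangle$. Since $y\notin N\langle s\rangle$, the function $g$ is continuous and strictly monotone near $t$. So $\{x:y<g(x)<s\}$ contains an open interval with one endpoint $t$ and the other endpoint $e\in N'\langle s\rangle\cup\{\pm\infty\}$. Now $t\in N'$, and $e$ is infinite, in $N'$, or irrational over $N'$. Hence the interval contains some $t_1\in N'$, and $g(t_1)$ is the required element. ∎

## 4. Making a type definable

Fix a finite tuple $z$. An extension of models $N\preceq N'$ is *$z$-conservative* if, for all finite tuples $a,u$ from $N\langle z\rangle$ and every $Na$-definable global type $r$,
$$u\models r|Na\quad\Longrightarrow\quad u\models r|N'a .$$
This relation is transitive and passes to unions of chains.

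An element of $N\langle z\rangle$ that is not irrational over $N$ is not irrational over any $z$-conservative extension. To see this, take $a$ empty and take $r$ to be one of the types $x=d$, $d^+$, $d^-$, $+\infty$, $-\infty$, with $d\in N$.

**Lemma 4.1.** *Let $N$ have interpolation and let $s\in N\langle z\rangle$ be irrational over $N$. There is a $z$-conservative extension $N'$ of $N$, with interpolation, over which $s$ is not irrational. It has the form $N'=N\langle t\rangle$.*

*Proof.* Let $P$ be the set of realizations of $\operatorname{tp}(s/N)$, and put
$$L=\{y\in N\langle s\rangle:y<s\}.$$
By Lemma 3.1, $L$ has no maximum. Choose $t$ just above $L$ over $N\langle z\rangle$. Then $N_{<s}<t<s$, so $t\in P$. By Lemma 3.2, $N'=N\langle t\rangle$ is a model with interpolation.

*The element $s$ is not irrational over $N'$.* Suppose $t<h(t)\le s$ for an $N$-definable $h$. Then $h(t)\in P$, and Lemma 2.4(2) gives $t\le h^{-1}(s)<s$. But then $h^{-1}(s)\in L$, contradicting $t>L$. So $t$ is the maximum of $N'_{<s}$.

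*The extension is $z$-conservative.* Let $a,u,r$ be as in the definition, with $u\models r|Na$, and put $C=N\langle a\rangle$. By Lemma 2.3(2), it suffices to show that $\operatorname{tp}(t/Cu)$ is finitely satisfiable in $C$.

Suppose not. Since $t\notin\langle Cu\rangle$, there is an interval $(e,e')\ni t$ that misses $C$ and has endpoints in $\langle Cu\rangle\cup\{\pm\infty\}$. It misses $N$, so it lies in $P$. It also contains a final segment of $L$, so we may choose $y<y'$ in $L\cap(e,e')$. By exchange, $y'=h(y)$ for some $N$-definable $h$. By Lemma 2.4(2), $h$ is an increasing bijection of $P$ with $h(x)>x$.

We claim that $y$ is irrational over $C$. We have $y\notin C$, and $C\supseteq N$ has points on both sides of $y$. Given $d\in C$, we find a point of $C$ strictly between $d$ and $y$.

- If $d\notin P$, there is such a point in $N$, since $y$ is irrational over $N$.
- If $d\in P$ and $d<y$, then $d<h(d)<y'$. Since $h(d)\in C$ and $[y,y']$ misses $C$, we get $d<h(d)<y$.
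- If $d\in P$ and $d>y$, then $d>y'$. Hence $y<h^{-1}(d)<d$, and $h^{-1}(d)\in C$.

This proves the claim. By $(*)$, $e$ is an element of $\langle Cu\rangle$ that is irrational over $C$. This contradicts Lemma 2.3(1). ∎

**Theorem 4.2.** *If $M$ has interpolation, then for every finite tuple $z$ there is a $z$-conservative extension $N\succeq M$ such that $\operatorname{tp}(z/N)$ is definable.*

*Proof.* Given a model $N_0$ with interpolation, enumerate $N_0\langle z\rangle$ as $(s_\alpha)_{\alpha<\lambda}$. Build a continuous chain $(N_\alpha)_{\alpha\le\lambda}$ as follows. If $s_\alpha$ is irrational over $N_\alpha$, obtain $N_{\alpha+1}$ from Lemma 4.1. Otherwise put $N_{\alpha+1}=N_\alpha$.

All these models have interpolation, and each is $z$-conservative over the earlier ones. So no element of $N_0\langle z\rangle$ is irrational over $N_0^*:=N_\lambda$.

Now put $M_0=M$, $M_{n+1}=M_n^*$ and $N=\bigcup_nM_n$. The cardinality of $N$ is at most that of $M$ plus that of the language, and $N$ is $z$-conservative over every $M_n$. An element of $N\langle z\rangle$ lies in some $M_n\langle z\rangle$. It is not irrational over $M_{n+1}$, and hence not over $N$. Apply Fact 2.5. ∎

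## 5. Proof of Theorem A

Let $X$ be a definable topological space with definable basis $(O_w)$. For $a\in X(\mathbb U)$ and a model $N$, let $\mu_N(a)$ be the intersection of all $Na$-definable open subsets of $X(\mathbb U)$ containing $a$. We use three immediate properties.

- If $x\in\mu_N(a)$, every $N$-definable open set containing $a$ contains $x$.
- If $c\in X(N)$, then $x\in\mu_N(c)$ if and only if $c$ is a limit of $\operatorname{tp}(x/N)$.
- A continuous $N$-definable map $g$, defined on an open set containing $a$, sends $\mu_N(a)$ into $\mu_N(g(a))$.

**Lemma 5.1.** *Let $\mathcal D$ be a nonempty collection of $M$-definable subsets of $X$, closed under finite intersections. Suppose $x\in X(\mathbb U)$ lies in every $M$-definable open set that contains a member of $\mathcal D$. Then $x\in\mu_M(a)$ for some $a\in\bigcap_{D\in\mathcal D}D(\mathbb U)$.*

*Proof.* Consider all $M$-definable families $(V_y)_{y\in X}$ of open sets with $y\in V_y$. They are closed under finite pointwise intersections. Every $Ma$-definable open neighbourhood of a point $a$ is $V_a$ for such a family: put $V_y=X$ wherever the defining formula does not give an open neighbourhood of $y$.

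For $D\in\mathcal D$, the $M$-definable open set $\bigcup_{y\in D}V_y$ contains $D$, and so contains $x$. Hence the conditions "$a\in D$" and "$x\in V_a$", for all $D$ and all such families, are finitely satisfiable. Realize them by saturation. ∎

**Lemma 5.2.** *If $x\in\mu_M(a)$, there are an $Ma$-definable global type $r$ and a tuple $u\models r|Ma$ such that, for every model $N$,*
$$u\models r|Na\quad\Longrightarrow\quad x\in\mu_N(a).$$

*Proof.* The sets $\{v:a\in O_v\subseteq O_w\}$, for $w$ with $a\in O_w$, form an $Ma$-definable directed family. By Lemma 2.2, they lie in an $Ma$-definable global type $r(v)$.

For each $D\in r|Ma$, the set $\bigcup\{O_v:v\in D,\ a\in O_v\}$ is an $Ma$-definable open neighbourhood of $a$, so it contains $x$. By saturation there is $u\models r|Ma$ with $x\in O_u$.

Suppose $u\models r|Na$, and let $V\ni a$ be open and $Na$-definable. The formula $O_v\subseteq V$ belongs to $r|Na$. Hence $x\in O_u\subseteq V$. ∎

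**Proposition 5.3.** *Suppose $M$ has interpolation. Let $x_i\in\mu_M(a_i)$ in definable topological spaces $X_i$, for $i=1,\dots,m$. Then there is a model $N$ such that, for every $i$, the type $\operatorname{tp}(a_i/N)$ is definable and $x_i\in\mu_N(a_i)$.*

*Proof.* Choose $r_i,u_i$ by Lemma 5.2, and apply Theorem 4.2 to $z=(a_1,u_1,\dots,a_m,u_m)$. ∎

**Proof of Theorem A.** (1)⇒(2). Suppose no such $V_1,V_2$ exist. By saturation there is $(x_1,x_2)\in(X_1\times X_2)(\mathbb U)\setminus W(\mathbb U)$ such that $x_i$ lies in every $M$-definable open neighbourhood of $A_i$. Lemma 5.1 gives $a_i\in A_i(\mathbb U)$ with $x_i\in\mu_M(a_i)$. Take $N$ as in Proposition 5.3.

Since $A_i(N)$ is definably compact, $\operatorname{tp}(a_i/N)$ has a limit $c_i\in A_i(N)$. As $(c_1,c_2)\in W(N)$, there are $N$-definable open sets $G_i\ni c_i$ with $G_1\times G_2\subseteq W$. Then $a_i\in G_i$, and so $x_i\in G_i$. This contradicts $(x_1,x_2)\notin W$.

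(2)⇒(3). Closed definable subsets of a definably compact space are definably compact. Apply (2) with $W$ the complement of the diagonal.

(3)⇒(4). Closed bounded definable sets are definably compact, by [PS, Theorem 2.1] and Fact 2.1.

(4)⇒(1). Let $f<g$ be continuous and definable on $[a,b]$. Their graphs are disjoint closed subsets of some square. Let $V,V'$ be disjoint definable open neighbourhoods of the respective graphs in that square, and put
$$h(x)=\inf\{y>f(x):(x,y)\notin V\}.$$
Then $h>f$ because $V$ is open, and $h<g$ because $V'$ is open and disjoint from $V$. ∎

**Remark 5.4.** Under interpolation, (3) also holds for *interpretable* spaces $X'/E$. Pull the topology back to $X'$ and apply (2), which needs no separation axiom, with $W=(X'\times X')\setminus E$. Open subsets of $X'$ are $E$-saturated, so the separating sets descend.

**Corollary 5.5 (uniform separation).** *Suppose $M$ has definable Skolem functions. Let $(X_t)_{t\in T}$ be a definable family of Hausdorff definably compact spaces, with uniformly definable bases. Let $A_t,B_t\subseteq X_t$ be uniformly definable disjoint closed sets. Then $A_t$ and $B_t$ have uniformly definable disjoint open neighbourhoods.*

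*Proof.* For each $t\in T(\mathbb U)$, the set $M\langle t\rangle$ is a model with definable Skolem functions, and the hypotheses hold there. By Theorem A, $A_t$ and $B_t$ are separated by $Mt$-definable open sets. By compactness, finitely many pairs of formulas suffice for all $t$. Patch them. ∎

## 6. Proof of Theorem C

(a)⇒(b). Taking $Z=Y$ shows that $f$ is definably closed. Let $F=f^{-1}(y)$, and let $(G_w)$ be a definable directed family of nonempty closed subsets of $F$. Let $Z=F\sqcup\{\infty\}$, where the points of $F$ are isolated and the sets $G_w\cup\{\infty\}$ are basic neighbourhoods of $\infty$. Map $Z$ constantly to $y$.

By (a), the closure of $\{(x,x):x\in F\}$ in $F\times Z$ has closed image in $Z$. It therefore contains a point $(x,\infty)$. Every neighbourhood of $x$ meets every $G_w$, so $x\in\bigcap_wG_w$.

(b)⇒(c). Apply Fact 2.1(2) to the definable family $\{X\setminus O_w:O_w\notin p\}$. This gives a definable directed family $\mathcal G\subseteq p$, whose members we may take to be subsets of $X$. For $G\in\mathcal G$, the set $f(\overline G)$ is closed and belongs to $f_*p$, so it contains $y$.

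Thus the sets $\overline G\cap f^{-1}(y)$ are nonempty, and by definable compactness they have a common point $x$. If $O_w\notin p$, then $O_w$ misses some $G\in\mathcal G$, so $x\notin O_w$. Hence $x$ is a limit of $p$.

(c)⇒(a). Let $g:Z\to Y$ be continuous and definable. Let $D\subseteq X\times_YZ$ be closed and definable, and let $z$ lie in the closure of its image in $Z$. The sets $D\cap(X\times O)$, for basic open $O\ni z$, form a definable directed family of nonempty sets. By Lemma 2.2, they lie in a definable type $p$.

Write $p_X,p_Z$ for the projections of $p$. Then $z$ is a limit of $p_Z$, so $g(z)$ is a limit of $g_*p_Z=f_*p_X$. By (c), $p_X$ has a limit $x$ with $f(x)=g(z)$. So $(x,z)$ is a limit of $p$ in $X\times_YZ$, and it lies in $D$.

(c)⇒(d). Let $K\subseteq Y$ be definably compact and $p$ a definable type on $f^{-1}(K)$. Then $f_*p$ has a limit in $K$, so $p$ has one in $f^{-1}(K)$. Apply Fact 2.1(1).

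(d)⇒(c), for $Y$ Hausdorff and locally definably compact. Let $K$ be a definably compact neighbourhood of $y$. Then $f^{-1}(K)\in p$, so $p$ has a limit $x$. Both $f(x)$ and $y$ are limits of $f_*p$, so they are equal.

For the last assertion, the test $Z=Y$ shows that $f$ is definably closed. Let $\gamma:(a,b)\to F$ be a definable curve in a fibre. The closure of its graph in $F\times[a,b]$ projects onto $[a,b]$, so it contains a point $(x,b)$. For each basic open $O\ni x$, the set $\gamma^{-1}(O)$ accumulates at $b$, and so contains an interval $(c,b)$ by o-minimality. Thus $\gamma$ converges at $b$, and likewise at $a$. By Fact 2.1(1), $F$ is definably compact, which gives (b). ∎

**Remark 6.1.** Intervals with infinite endpoints must be admitted as test spaces, as they implicitly are in the proof of [EMP, Theorem 3.15]. In $(\mathbb R,<,+)$, closed definable subsets of $\mathbb R^n$ are finite unions of closed polyhedra, so their projections are closed. It follows that $\mathbb R\times Z\to Z$ is definably closed for every charted $Z$, although $\mathbb R$ is not definably compact.

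## 7. Proof of Theorem B

In this section $M$ has definable Skolem functions. So every $M\langle c\rangle$ is a model with definable Skolem functions, and hence with interpolation. We give $\mathbb U^k$ the Euclidean topology. For $s\in\mathbb U^k$, the set $\mu_M(s)$ is then the intersection of the open boxes around $s$ with corners in $M\langle s\rangle$.

**Lemma 7.1.** *If the coordinates of $s\in\mathbb U^k$ are $\operatorname{dcl}$-independent over $M$ and $t\in\mu_M(s)$, then $t\equiv_Ms$ and $\mu_M(t)=\mu_M(s)$.*

*Proof.* Every $M$-definable set containing $s$ contains it in its interior. So $t\equiv_Ms$.

Any open box around $t$ with corners in $M\langle t\rangle$ has the form $Q(t)$, where the corners of $Q(x)$ are $M$-definable functions of $x$. These functions are continuous at $s$, and $s\in Q(s)$. So there is an open box $Q'\ni s$, with corners in the model $M\langle s\rangle$, such that $x'\in Q(x)$ for all $x,x'\in Q'$. As $t\in\mu_M(s)\subseteq Q'$, we get $\mu_M(s)\subseteq Q(t)$.

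Thus $\mu_M(s)\subseteq\mu_M(t)$. In particular $s\in\mu_M(t)$, and the reverse inclusion follows by symmetry. ∎

**Proof of Theorem B.** Suppose the disjoint closed definable sets $A,B\subseteq X$ have no disjoint definable open neighbourhoods. Choose $x\in X(\mathbb U)$ lying in every $M$-definable open neighbourhood of $A$ and of $B$. Put $p=\operatorname{tp}(x/M)$.

*Step 1: there are $a\in A(\mathbb U)$ and $b\in B(\mathbb U)$ with $x\in\mu_M(a)\cap\mu_M(b)$ and $f(a)\equiv_Mf(b)$.*

This is the usual argument with closed specializations in the o-minimal spectrum. Call a type over $M$ *terminal* if every closed definable set outside it is disjoint from some closed set in it.

By the choice of $x$, the closed sets in $p$ together with $A$ have the finite intersection property. Extend them to a maximal family of closed definable sets with this property, and then to a type $\alpha$. The type $\alpha$ is terminal and contains $A$, and every open set in $\alpha$ belongs to $p$. Obtain $\beta\ni B$ in the same way. By Lemma 5.1, there are $a\models\alpha$ and $b\models\beta$ with $x\in\mu_M(a)\cap\mu_M(b)$.

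The type $f_*\alpha$ is terminal. Indeed, if a closed definable $F\subseteq Y$ is not in $f_*\alpha$, then some closed $G\in\alpha$ misses $f^{-1}(F)$. The set $f(G)$ is closed, lies in $f_*\alpha$ and misses $F$. Likewise $f_*\beta$ is terminal.

If a closed set belonged to only one of $f_*\alpha$ and $f_*\beta$, these types would contain disjoint closed sets. Since $Y$ is definably normal, those sets would have disjoint definable open neighbourhoods. Both neighbourhoods would belong to $f_*p$, which is impossible.

So the two types contain the same closed sets. In a charted space every definable set is a Boolean combination of closed definable sets, since cells are locally closed. Hence $f_*\alpha=f_*\beta$.

*Step 2: there are a model $M'$ and $y\in Y(M')$ such that*
$$x\in\mu_{M'}(a),\qquad x\in\mu_{M'}(b),\qquad f(a)\in\mu_{M'}(y),\qquad f(b)\in\mu_{M'}(y).\tag{1}$$

Choose a chart $Y_0$ containing $f(a)$, and identify it with a subset of $M^n$. It also contains $f(b)$ and $f(x)$. Choose a coordinate projection $\pi:M^n\to M^k$ such that $s=\pi f(a)$ is a $\operatorname{dcl}$-basis of $f(a)$ over $M$, and put $s'=\pi f(b)$. If $k=0$, take $M'=M$ and $y=f(a)=f(b)$. Assume $k>0$.

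There are an $M$-definable open set $\Omega\ni s$ and a continuous $M$-definable map $\sigma:\Omega\to Y_0$ with $\sigma(s)=f(a)$. By Step 1, also $s'\in\Omega$ and $\sigma(s')=f(b)$. By continuity, $\pi f(x)\in\mu_M(s)\cap\mu_M(s')$. So Lemma 7.1 gives $\mu_M(s)=\mu_M(s')$. Comparing the $j$-th factors of these two sets shows that
$$L_j=\{e\in M\langle s\rangle:e<s_j\}\quad\text{and}\quad L'_j=\{e\in M\langle s'\rangle:e<s'_j\}$$
are mutually cofinal. Neither has a maximum.

Apply Lemma 5.2 to $x\in\mu_M(a)$ and to $x\in\mu_M(b)$, obtaining $(r,u)$ and $(r',u')$. For $j=1,\dots,k$ in turn, choose $t_j$ just above $L_j$ over
$$K_j=M\langle a,b,u,u',t_1,\dots,t_{j-1}\rangle.$$
By mutual cofinality, $t_j$ is also just above $L'_j$ over $K_j$. Hence $\operatorname{tp}(t_j/K_j)$ is finitely satisfiable both in $M\langle a\rangle$ and in $M\langle b\rangle$.

Put $t=(t_1,\dots,t_k)$ and $M'=M\langle t\rangle$. Applying Lemma 2.3(2) successively gives $u\models r|M'a$ and $u'\models r'|M'b$. This yields the first two relations in (1).

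Since $L_j<t_j<s_j$ for all $j$, we have $t\in\mu_M(s)$. By Lemma 7.1, $t\in\Omega$ and $s,s'\in\mu_M(t)=\mu_{M'}(t)$. Put $y=\sigma(t)$. Continuity of $\sigma$ gives the last two relations in (1).

*Step 3: the contradiction.*

The model $M'$ has interpolation. Apply Proposition 5.3 over $M'$ to the four relations (1). We obtain a model $N\succeq M'$ such that $x\in\mu_N(a)\cap\mu_N(b)$, the types $\operatorname{tp}(a/N)$ and $\operatorname{tp}(b/N)$ are definable, and their images under $f$ both have limit $y$.

By Theorem C in $N$, these types have limits $a_0,b_0\in X(N)$ with $f(a_0)=f(b_0)=y$. Since $A$ and $B$ are closed, $a_0\in A(N)$ and $b_0\in B(N)$. So $a_0\ne b_0$.

As $f$ is separated, $a_0$ and $b_0$ have disjoint $N$-definable open neighbourhoods. These contain $a$ and $b$ respectively, so both contain $x$. This is a contradiction. ∎

In particular, $Y\times K$ is definably normal whenever $Y$ is a definably normal charted space and $K$ is any Hausdorff definably compact definable topological space. Indeed, the projection to $Y$ is separated, and it is definably perfect by Theorem C applied to the map from $K$ to a point.

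## 8. Sharpness

**Example 8.1 (interpolation is strictly weaker than Skolem functions).** A pure dense order $M$ has no definable Skolem functions. It has interpolation by Lemma 3.1(2), since $M\langle s\rangle=M\cup\{s\}$. Every o-minimal expansion of $(\mathbb R,<)$ also has interpolation, since no element is irrational over $\mathbb R$.

**Example 8.2 (interpolation can fail).** Consider dense linear orders without endpoints, equipped with an automorphism $S$ such that $S(x)>x$ for all $x$. In the language $\{<,S,S^{-1}\}$, an atomic formula involving $x$ is either trivial or equivalent to a comparison of $x$ with a term not involving $x$. So quantifiers are eliminated exactly as for dense orders. The theory is o-minimal, and every definable unary function is piecewise a constant or a power of $S$.

Take $M=\{0,1\}\times\mathbb R$, ordered lexicographically, with $S(i,x)=(i,x+1)$. A definable $h$ with $x<h(x)<S(x)$ on $[(0,0),(1,0)]$ never agrees with a power of $S$, so it takes finitely many values. But its values at the points $(0,n)$, $n\in\mathbb N$, must be distinct. So interpolation fails, and by Theorem A some Euclidean square in $M^2$ is not definably normal.

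This $M$ is an elementary extension of $(\mathbb R,<,x\mapsto x+1)$. Hence the conditions of Theorem A are not determined by the theory of $M$.

**Example 8.3 (interpolation does not suffice for Theorem B).** In $(\mathbb Q,<)$, the interval $Y=(0,1)$ is definably normal, and $Y\times[0,1]\to Y$ is separated and definably perfect. Separating the closed sets $\{y=0\}$ and $\{y=x\}$ would give a definable $h$ with $0<h(x)<x$ on $Y$, as in the proof of (4)⇒(1). No such function exists.

**Example 8.4 (Theorem B needs charts on the base).** This example is a definable version of Heath's V-space. Work in $(\mathbb R,<,+)$ and let $H=\{(s,t):s<t\}$. Let $X=H\sqcup\mathbb R'\sqcup\mathbb R''$, where $\mathbb R'$ and $\mathbb R''$ are copies of $\mathbb R$. Points of $H$ are isolated. The $\varepsilon$-neighbourhoods of $c'$ and $c''$ are
$$\{c'\}\cup\{(c,t):c<t<c+\varepsilon\},\qquad \{c''\}\cup\{(s,c):c-\varepsilon<s<c\}.$$
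Obtain $Y=H\sqcup\mathbb R$ by identifying $c'$ with $c''$. The basic neighbourhood $V(c,\varepsilon)$ of $c$ is the image of the union of these two sets. Both spaces are Hausdorff, and $X\to Y$ is continuous and closed with finite fibres.

*The space $X$ is not definably normal.* Take definable open neighbourhoods of the closed sets $\mathbb R'$ and $\mathbb R''$. By definable choice, they contain the $\varepsilon(c)$-neighbourhoods of $c'$ and $c''$ respectively, for some definable positive function $\varepsilon$. On some interval, $\varepsilon$ is bounded below by a constant $\delta>0$. For $s<t$ in that interval with $t-s<\delta$, the point $(s,t)$ lies in both neighbourhoods.

*The space $Y$ is definably normal.* Let $A,B\subseteq Y$ be disjoint, closed and definable. Let $F$ be the finite Euclidean boundary of $A\cap\mathbb R$, and put
$$\varepsilon(c)=\min\bigl(\{1\}\cup\{|c-e|:e\in F\setminus\{c\}\}\bigr).$$
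If $c\in A\cap\mathbb R$ and $d\in B\cap\mathbb R$, the closed interval between them meets $F$. So $\min(\varepsilon(c),\varepsilon(d))\le|c-d|$, and therefore $V(c,\varepsilon(c))\cap V(d,\varepsilon(d))=\emptyset$. Hence
$$\Bigl(A\cup\bigcup_{c\in A\cap\mathbb R}V(c,\varepsilon(c))\Bigr)\setminus B
\quad\text{and}\quad
\Bigl(B\cup\bigcup_{d\in B\cap\mathbb R}V(d,\varepsilon(d))\Bigr)\setminus A$$
are disjoint definable open neighbourhoods of $A$ and $B$.

## References

- [AG] P. Andújar Guerrero, *Definable compactness in o-minimal structures*, Model Theory 4 (2025), no. 2; arXiv:2405.07112.
- [AT] P. Andújar Guerrero and M. E. M. Thomas, *One-dimensional definable topological spaces in o-minimal structures*, arXiv:2310.04510.
- [ATW] P. Andújar Guerrero, M. E. M. Thomas and E. Walsberg, *Directed sets and topological spaces definable in o-minimal structures*, J. London Math. Soc. 104 (2021); arXiv:1911.06409.
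- [D] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
- [EMP] M. J. Edmundo, M. Mamino and L. Prelli, *On definably proper maps*, Fund. Math. 233 (2016); arXiv:1404.6634.
- [EP] M. J. Edmundo and L. Prelli, *The six Grothendieck operations on o-minimal sheaves*, Math. Z. 294 (2020); arXiv:1401.0846.
- [HL] E. Hrushovski and F. Loeser, *Non-Archimedean Tame Topology and Stably Dominated Types*, Ann. of Math. Stud. 192, Princeton University Press, 2016.
- [J] W. Johnson, *Interpretable sets in dense o-minimal structures*, J. Symb. Log. 83 (2018), 1477–1500.
- [Ma] D. Marker, *Omitting types in o-minimal theories*, J. Symb. Log. 51 (1986), 63–74.
- [MS] D. Marker and C. Steinhorn, *Definable types in o-minimal theories*, J. Symb. Log. 59 (1994), 185–198.
- [PiS] A. Pillay and C. Steinhorn, *Definable sets in ordered structures I*, Trans. Amer. Math. Soc. 295 (1986), 565–592.
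- [PS] Y. Peterzil and C. Steinhorn, *Definable compactness and definable subgroups of o-minimal groups*, J. London Math. Soc. 59 (1999), 769–786.
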